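\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[margin=2.3cm]{geometry}
\usepackage{amsthm,amsmath,amssymb,tikz,hyperref}

\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Notation}[Theorem]{Notation}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\renewcommand{\div}{\operatorname{div}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Span}{span}
\newcommand{\I}{\mathcal{I}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\slo}{\mathrm{sl}}
\newcommand{\pa}{\mathrm{pa}}
\newcommand{\Obs}{\mathrm{Obs}}
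\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fm}{\mathfrak{m}}

\begin{document}
\title{Controllability of the Stokes system coupled with a wave equation:\\
a geometric condition and the minimal time}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\tableofcontents

\begin{abstract}
We study a viscous incompressible fluid in a periodic channel whose upper wall is an undamped elastic membrane. Linearized at rest, the system couples the Stokes equations with a wave equation on the boundary. Although its semigroup is analytic, we show that its null-controllability is governed by a billiard. Consider the rays that leave the membrane with a velocity determined by the tension $\alpha$ and that are reflected by the two walls. The system is null-controllable in any time larger than the time needed by all these rays to meet the control region. It is not null-controllable in time $T$ if one of them avoids the closure of this region up to time $T$. As a consequence, it can be driven to rest from every nonempty open subset of the fluid if and only if $\alpha>1$ and $\sqrt{\alpha-1}/\pi$ is irrational. The reflections come from exponentially small terms in the eigenvalues, which we extract from the observation by means of Volterra operators in time.
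\end{abstract}

\section{Introduction}
Many flows, such as the flow of blood in arteries, take place in ducts with elastic walls. The fluid and the wall then obey equations of different types, and they exchange energy through a boundary which is one of the unknowns. A usual two-dimensional model, derived from \cite{QTV}, is the following. Let $\I:=\mathbb{R}/2\pi\mathbb{Z}$. The fluid fills the domain $\Omega_{\ell}:=\{x_1\in\I,\ 0<x_2<1+\ell(x_1)\}$, and its velocity $w$, its pressure $q$ and the displacement $\ell$ of the wall satisfy
\begin{equation}\label{NL}
\left\{\begin{array}{rl}
\partial_t w+(w\cdot\nabla)w-\Delta w+\nabla q=0,\quad \div w=0 & \text{in }\Omega_{\ell(t)},\\
w(t,x_1,0)=0,\quad w(t,x_1,1+\ell(t,x_1))=\partial_t\ell(t,x_1)\,e_2 & \text{in }\I,\\
\partial_t^2\ell+\alpha_1\partial_{x_1}^4\ell-\alpha\,\partial_{x_1}^2\ell-\delta_0\,\partial_t\partial_{x_1}^2\ell=\mathbb{F}(w,q,\ell) & \text{in }\I,
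\end{array}\right.
\end{equation}
where $\mathbb{F}$ is the vertical force exerted by the fluid. The wall is a beam if $\alpha_1>0$, and it is damped if $\delta_0>0$. If $\alpha_1=\delta_0=0$ and $\alpha>0$, it is a membrane governed by the wave equation. In this last case, strong solutions are constructed in \cite{GHL} and in \cite{BaT}, where the linearized system is also shown to generate an analytic semigroup.

The controllability of \eqref{NL} was first approached by Buffe and Takahashi \cite{BuT1}. They linearize the system, replace the equation of the wall by a heat equation, and obtain the null-controllability in any time from any open subset of the fluid. They present this as a step towards walls governed by the wave or the plate equation. They later proved the local null-controllability of \eqref{NL} for a damped beam, with controls in the fluid and on the beam \cite{BuT2} and then with one scalar control in the fluid \cite{BuT3}. Badra, Dard\'e and Zongo \cite{BDZ} treat a heat equation coupled with a beam for every positive damping. In all these works the equation of the wall is parabolic, and there is no condition on the time or on the location of the control. We are not aware of any null-controllability result, positive or negative, for the wave equation.

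In this article we solve this problem for the linearized system. Let
$$
\Omega:=\I\times(0,1),\qquad \Gamma_0:=\I\times\{0\},\qquad \Gamma_1:=\I\times\{1\},
$$
let $\omega$ be a nonempty open subset of $\Omega$, and let $J$ be an open subset of $\I$, \emph{possibly empty}. Given $\alpha>0$, we consider
\begin{equation}\label{control}
\left\{\begin{array}{rl}
\partial_t w-\Delta w+\nabla q=1_\omega f,\quad \div w=0 & \text{in }(0,T)\times\Omega,\\
w=0 & \text{on }(0,T)\times\Gamma_0,\\
w=\partial_t\ell\,e_2 & \text{on }(0,T)\times\Gamma_1,\\
\partial_t^2\ell-\alpha\,\partial_{x_1}^2\ell=q_{|\Gamma_1}+1_J\,g & \text{in }(0,T)\times\I.
\end{array}\right.
\end{equation}
The viscous stress does not appear in the last line because $\partial_{x_2}w_2=-\partial_{x_1}w_1=0$ on $\Gamma_1$. The mean of $\ell$ is conserved and we take it equal to zero. The state $[w,\ell,\partial_t\ell]$ lies in
$$
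\HH:=\Big\{[u,\eta,\zeta]\in L^2(\Omega)^2\times H^1(\I)\times L^2(\I)\ ;\ \div u=0,\ \ u_2=0\text{ on }\Gamma_0,\ \ u_2=\zeta\text{ on }\Gamma_1,\ \int_\I\eta\,dx_1=0\Big\},
$$
with the norm $\|[u,\eta,\zeta]\|^2:=\|u\|_{L^2}^2+\alpha\|\partial_{x_1}\eta\|_{L^2}^2+\|\zeta\|_{L^2}^2$. We say that \eqref{control} is null-controllable in time $T$ if every initial state in $\HH$ can be steered to zero at time $T$ by controls $f,g$ in $L^2$. Up to the sign of one component of the state, the adjoint system is
\begin{equation}\label{adj}
\left\{\begin{array}{rl}
\partial_t u-\Delta u+\nabla p=0,\quad \div u=0 & \text{in }(0,T)\times\Omega,\\
u=0 & \text{on }(0,T)\times\Gamma_0,\\
u=\zeta e_2 & \text{on }(0,T)\times\Gamma_1,\\
\partial_t\eta=\zeta,\quad \partial_t\zeta-\alpha\,\partial_{x_1}^2\eta=p_{|\Gamma_1} & \text{in }(0,T)\times\I.
\end{array}\right.
\end{equation}

We now define the rays. Let $c_\pm$ be the roots of $c^2-2c+\alpha=0$:
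$$
c_\pm=\rho_\pm+i\beta_\pm:=
\begin{cases}1\pm\sqrt{1-\alpha}&\text{if }\alpha\leq1,\\ 1\pm i\sqrt{\alpha-1}&\text{if }\alpha>1.\end{cases}
$$
For $j\in\{+,-\}$ and $y\in\I$, we set
\begin{equation}\label{ray}
\gamma_{j,y}(s):=\big(y-\beta_j s,\ \dist(\rho_j s,1+2\mathbb{Z})\big)\in\overline\Omega\qquad(s\geq0).
\end{equation}
This is the billiard trajectory that starts from the point $(y,1)$ of the membrane with velocity $(-\beta_j,-\rho_j)$, see Figure~\ref{F1}. For $\alpha\leq1$ it is vertical. For $\alpha>1$ it is oblique, and its speed is the speed $\sqrt\alpha$ of the waves on the membrane. Finally, with $\inf\emptyset=+\infty$, we set
$$
\OO:=\omega\cup(J\times\{1\}),\qquad
T_K:=\sup_{j,y}\ \inf\{s\geq0\ ;\ \gamma_{j,y}(s)\in K\}\quad(K\subset\overline\Omega).
$$

\begin{figure}[ht]
\centering
\begin{tikzpicture}
\draw (0,0)--(8,0);
\draw[dashed] (0,0)--(0,2) (8,0)--(8,2);
\draw[line width=0.5mm,blue] (0,2)--(8,2);
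\draw[fill=gray!30] (6.25,1) circle (0.28);
\draw[->,red,thick] (1,2)--(2.5,0)--(4,2)--(5.5,0)--(6.25,1);
\draw (6.8,1) node {$\omega$};
\draw (0.6,0.6) node {$\Omega$};
\draw (1,2) node[above] {$y$};
\draw (4,2) node[above] {$\Gamma_1$ (membrane)};
\draw (4,0) node[below] {$\Gamma_0$};
\end{tikzpicture}
\caption{A ray in the case $\alpha>1$}\label{F1}
\end{figure}

Our main result is the following.
\begin{Theorem}\label{Tmain}
Let $\alpha>0$ and $T>0$.
\begin{enumerate}
\item If $T>T_{\OO}$, there exists $C>0$ such that every solution $X=[u,\eta,\zeta]$ of \eqref{adj} with $X(0)\in\HH$ satisfies
\begin{equation}\label{obs}
\|X(T)\|^2\leq C\left(\iint_{(0,T)\times\omega}|u_1|^2\,dt\,dx+\iint_{(0,T)\times J}|\zeta|^2\,dt\,dx_1\right).
\end{equation}
In particular, \eqref{control} is null-controllable in time $T$, and one can take $f_2=0$.
\item If $T<T_{\overline\OO}$, then \eqref{control} is not null-controllable in time $T$, even if both components of $f$ are used.
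\end{enumerate}
\end{Theorem}

\begin{Corollary}\label{Cmain}
\begin{enumerate}
\item Assume that $\alpha>1$ and $\sqrt{\alpha-1}/\pi\notin\mathbb{Q}$. Then for every nonempty open set $\omega$ there exists $T>0$ such that \eqref{control} is null-controllable in time $T$ by one scalar control in the fluid (that is, with $f_2=0$ and $g=0$).
\item For all the other values of $\alpha>0$, there exists $r>0$ such that, if $\omega$ and $J$ have diameters less than $r$, then \eqref{control} is not null-controllable in any time.
\end{enumerate}
\end{Corollary}

\begin{Remark}
The minimal time of null-controllability lies in $[T_{\overline\OO},T_\OO]$. As for the condition of Bardos, Lebeau and Rauch \cite{BLR}, the two bounds can differ only because of rays that graze the control region. If $J=\emptyset$ and $\omega=\I\times(a,b)$, both are equal to $(1-b)/\rho_-$. If $J=\emptyset$ and $\omega=B_r$ is a disc with a given center, they are equal for all but countably many $r$, because $T_{\overline{B_r}}\leq T_{B_r}\leq T_{\overline{B_{r'}}}$ for $r'<r$. The minimal time is positive as soon as $\overline\OO$ does not contain $\Gamma_1$. Thus the conclusion of \cite{BuT1} does not extend to the wave equation. On the other hand, the approximate controllability holds in any time and from any $\omega$, by Lemma~\ref{Luc}.
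\end{Remark}

\begin{Remark}\label{Rheur}
Let us explain where the rays come from. At a large tangential frequency $k>0$, the system has two \emph{slow} eigenvalues $\lambda_\pm(k)\sim-c_\pm k$, and the rest of the spectrum is parabolic. The pressure of a slow mode behaves like $e^{ikx_1-c_jkt-k(1-x_2)}$. For this function, a displacement by $(-\beta_js,-\rho_js)$ has the same effect as waiting for a time $s$. This gives the direction of the rays.

The reflections are due to the finite depth of the channel. The eigenvalue $\lambda_j(k)$ differs from its value for an infinitely deep fluid by $e^{-2k}$ times a \emph{nonvanishing} factor. We build an operator, local in $x_1$, that annihilates the slow modes of the infinitely deep fluid. Applying it $n$ times to the observation produces the factor $e^{-2nk}$, which amounts to $n$ round trips across the channel. These exponentially small terms are what makes the first part of Corollary~\ref{Cmain} true.
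\end{Remark}

\begin{Remark}
The slow modes resemble those of the half-heat equation, for which negative results are proved in \cite{MZ,Koenig,HK}. The use of holomorphic approximation to disprove an observability inequality is due to Koenig \cite{Koenig}, and it was applied to minimal times for Grushin equations in \cite{DK,DKR}. Our proof of the second part of Theorem~\ref{Tmain} follows this idea, with Lindel\"of's summation method \cite{Lindelof} in place of Runge's theorem. For the first part, we separate a parabolic part from the solution, in the spirit of \cite{LZ,BKL}. We treat it by analyticity and an iteration in time as in \cite{Miller,AEWZ}, and we conclude by compactness and uniqueness as in \cite{BLR} (see \cite{Olive} for a recent version of this method for null-controllability). The mechanism of Remark~\ref{Rheur} seems to be new.
\end{Remark}

\begin{Remark}
Our results concern the linear system \eqref{control}. We do not estimate the constant in \eqref{obs}, and we do not decide the case $T\in[T_{\overline\OO},T_\OO]$. The null-controllability of the nonlinear system \eqref{NL} with a membrane is not addressed here.
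\end{Remark}

The article is organized as follows. Section~\ref{Sfun} contains the functional framework and the decomposition of the solutions into a slow part and a parabolic part. The parabolic part is estimated in Section~\ref{Spar}. The slow part is estimated in Section~\ref{Sslow}, which is the core of the article. Theorem~\ref{Tmain} and Corollary~\ref{Cmain} are proved in Section~\ref{Sproof}. The computation of the slow eigenvalues is done in the appendix.

\begin{Notation}
The letters $C$ and $\delta$ denote positive constants that may change from line to line, and $X\lesssim Y$ means $X\leq CY$. These constants never depend on the solution or on the frequency $k$. Functions are complex-valued, which makes no difference for the controllability since the system has real coefficients. The measure on $\I$ is normalized, $D:=-i\partial_{x_1}$, and a prime on a function of $x_2$ denotes its derivative. For an open set $U$, the space $H^{-m}(U)$ is the dual of $H^m_0(U)$. We use the principal branches of $\log$ and of the powers.
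\end{Notation}

\section{Functional framework and spectral decomposition}\label{Sfun}
\subsection{Functional framework}
Fourier series in $x_1$ give an orthogonal decomposition $\HH=\bigoplus_{k\in\mathbb{Z}}\HH_k$. The elements of $\HH_0$ are the states $[(u_1(x_2),0),0,0]$, and we denote by $A_0$ the Dirichlet Laplacian on $(0,1)$ acting on $u_1$. For $k\neq0$, the elements of $\HH_k$ are given by
$$
u=(iv'/k,v)\,e^{ikx_1},\qquad \eta=\xi e^{ikx_1},\qquad \zeta=v(1)e^{ikx_1},
$$
with $v\in H^1(0,1)$, $v(0)=0$ and $\xi\in\mathbb{C}$. We identify them with the pairs $(v,\xi)$. Let
$$
\fm^0(v,\phi):=\int_0^1\Big(\frac{v'\overline{\phi'}}{k^2}+v\overline\phi\Big),\qquad
\fm(v,\phi):=\fm^0(v,\phi)+v(1)\overline{\phi(1)},\qquad
\fa(v,\phi):=\int_0^1\Big(\frac{v''\overline{\phi''}}{k^2}+2v'\overline{\phi'}+k^2v\overline\phi\Big),
$$
so that $\|(v,\xi)\|^2=\fm(v,v)+\alpha k^2|\xi|^2$. On $V:=\{v\in H^2(0,1)\ ;\ v(0)=v'(0)=v'(1)=0\}$, the inequality $|v(1)|^2\leq2\|v\|_{L^2}\|v'\|_{L^2}$ gives
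\begin{equation}\label{coerc}
k^2\,\fm^0(v,v)\leq\fa(v,v),\qquad |k|\,|v(1)|^2\leq\fa(v,v).
\end{equation}
We let $A_k$ be the operator on $\HH_k$ associated with the following form on $V\times\mathbb{C}$:
\begin{equation}\label{form}
-\langle A_k(v,\xi),(\phi,\chi)\rangle=\fa(v,\phi)+\alpha k^2\big(\xi\,\overline{\phi(1)}-v(1)\overline\chi\big).
\end{equation}
It is a bounded perturbation of a self-adjoint operator with compact resolvent, and it generates a contraction semigroup. We set $A:=\bigoplus_kA_k$. Since \eqref{form} is the weak formulation of \eqref{adj}, the solutions of \eqref{adj} are the functions $X(t)=e^{tA}X(0)$. For $t>0$ and $k\neq0$, the Fourier coefficients of $X$ and of the pressure satisfy
\begin{equation}\label{mode}
\left\{\begin{array}{l}
\partial_tv=v''-k^2v-p',\qquad k^2p=v'''-k^2v'-\partial_tv',\qquad p''=k^2p\qquad\text{in }(0,1),\\
v(0)=v'(0)=v'(1)=0,\qquad \partial_t\xi=v(1),\qquad \partial_tv(1)+\alpha k^2\xi=p(1)=v'''(1)/k^2.
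\end{array}\right.
\end{equation}

System \eqref{control} reads $\frac{dZ}{dt}=AZ+B(f,g)$, where $B(f,g)$ is the orthogonal projection of $[1_\omega f,0,1_Jg]$ onto $\HH$. By \eqref{form}, $A^*=SAS$ with $S[u,\eta,\zeta]:=[u,-\eta,\zeta]$, and $B^*S=B^*$. By duality (see \cite[Theorem 11.2.1]{TW}), the null-controllability with $f_2=0$ is equivalent to \eqref{obs}. The null-controllability with a general $f$ is equivalent to \eqref{obs} with $u$ in place of $u_1$.

The next result is due to Badra and Takahashi \cite{BaT}. We include a short proof in the present setting.
\begin{Proposition}\label{Pan}
There exists $\theta_0\in(\pi/2,\pi)$ such that $\|(\lambda-A)^{-1}\|\lesssim1/|\lambda|$ for $\lambda\neq0$, $|\arg\lambda|\leq\theta_0$. In particular, $(e^{tA})$ is analytic and $\|Ae^{tA}\|\lesssim1/t$.
\end{Proposition}
\begin{proof}
As $A$ generates a contraction semigroup, a Neumann series reduces the problem to $\lambda=i\varsigma$ with $\varsigma\in\mathbb{R}\setminus\{0\}$. The case of $A_0$ is clear. Let $k\neq0$, $X=(v,\xi)$ and $(i\varsigma-A_k)X=F$. The scalar product with $X$ gives
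$$
\fa(v,v)\leq\|F\|\,\|X\|,\qquad |\varsigma|\,\|X\|\leq\|F\|+2\sqrt\alpha\,|k|\,|v(1)|.
$$
If $|\varsigma|\geq|k|$, then $k^2|v(1)|^2\leq|\varsigma|\,\|F\|\,\|X\|$ by \eqref{coerc}, and so $|\varsigma|\,\|X\|\lesssim\|F\|$. If $|\varsigma|\leq|k|$, then $|\varsigma|\,\fm(v,v)\leq2\|F\|\,\|X\|$ by \eqref{coerc}. The imaginary part of the scalar product with $SX$ gives $|\varsigma|\,\big|\fm(v,v)-\alpha k^2|\xi|^2\big|\leq\|F\|\,\|X\|$, and so $|\varsigma|\,\|X\|\leq5\|F\|$. We conclude by the Fredholm alternative.
\end{proof}

\begin{Lemma}\label{Luc}
Every solution of \eqref{adj} satisfies
\begin{equation}\label{state}
\|X(t)\|\lesssim\|u_1(t)\|_{H^5(\Omega)}\qquad(t>0).
\end{equation}
Moreover, if $u_1=0$ in $(t_1,t_2)\times\omega$, then $X=0$ in $(t_1,t_2)$.
\end{Lemma}
\begin{proof}
Let $k\neq0$. In \eqref{mode}, $p=v'''/k^2$ at $x_2=0$ and $x_2=1$. Since $p''=k^2p$, we have $|p'(1)|\lesssim|k|(|p(0)|+|p(1)|)$. Finally,
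$\alpha k^2\xi=p(1)+p'(1)-v''(1)+k^2v(1)$. Hence
$\|(v,\xi)\|\lesssim|k|\,\|v\|_{C^3([0,1])}\lesssim k^2\|v'/k\|_{H^3(0,1)}$, and \eqref{state} follows by summation.

The function $(\partial_t-\Delta)u_1=-\partial_{x_1}p$ is harmonic in $x$. If $u_1=0$ in $(t_1,t_2)\times\omega$, this function therefore vanishes in $(t_1,t_2)\times\Omega$. Then $u_1$ solves the heat equation there, so it is analytic in $x$ and vanishes identically. We conclude by \eqref{state}.
\end{proof}

\subsection{The slow eigenvalues}
We need the slow eigenvalues as holomorphic functions of $k$, and we need to treat $E=e^{-2k}$ as an independent variable. We set
$$
\mathcal{D}_R:=\{(k,E)\in\mathbb{C}^2\ ;\ |k|>R,\ |\arg k|<\pi,\ |E|<|k|^{-4}\},\qquad
\mathcal{P}_R:=\{k\in\mathbb{C}\ ;\ \Re k>R,\ |\Im k|^2<\Re k\}.
$$
For $R$ large and $k\in\mathcal{P}_R$, we have $(k,e^{-2k})\in\mathcal{D}_R$. We call \emph{elliptic symbol} a function $b$ which, for some $R$ and $C$, is holomorphic in $\mathcal{P}_R$ and satisfies $|k|^{-C}\leq|b(k)|\leq|k|^C$ there. Products of elliptic symbols are elliptic symbols. We also introduce the polynomial
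\begin{equation}\label{P0}
P_0(\lambda,k):=\big((k+1)\lambda^2+k^2\lambda+\alpha k^3\big)^2-k^2\lambda^2(k^2+\lambda).
\end{equation}
The following result is proved in Appendix~\ref{App}.

\begin{Proposition}\label{Pslow}
There exist $R>1$ and, for $j=\pm$, functions $\Lambda_j(k,E)$, $b_{j,1}(k,E,x_2)$, $b_{j,2}(k,E,x_2)$, holomorphic in $(k,E)\in\mathcal{D}_R$ and smooth in $x_2\in[0,1]$, with the properties below. We write
$$
\lambda_j(k):=\Lambda_j(k,e^{-2k}),\qquad \lambda_j^0(k):=\Lambda_j(k,0),
$$
$$
v_j(k,x_2):=b_{j,1}(k,e^{-2k},x_2)\,e^{-k(1-x_2)}+b_{j,2}(k,e^{-2k},x_2)\,e^{-k(1+x_2)}.
$$
\begin{enumerate}
\item Uniformly in $\mathcal{D}_R\times[0,1]$, $\Lambda_j=-c_jk+O(|k|^{1/2})$, and $b_{j,1}$, $b_{j,2}$, $b_{j,1}'$, $b_{j,2}'$ are $O(|k|^C)$. Moreover, $\Re(\lambda_j(k)+c_jk)$ is bounded in $\mathcal{P}_R$.
\item For $k\in\mathbb{Z}$ with $|k|>R$, the pair $W_k^j:=\big(v_j(|k|,\cdot),\,v_j(|k|,1)/\lambda_j(|k|)\big)$ is an eigenvector of $A_k$ for the eigenvalue $\lambda_j(|k|)$, and $1\lesssim\|W_k^j\|\lesssim|k|^C$. The corresponding pressure is
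\begin{equation}\label{pres}
\Big(p_{j,1}(|k|)\,e^{-|k|(1-x_2)}+p_{j,2}(|k|)\,e^{-|k|(1+x_2)}\Big)e^{ikx_1}.
\end{equation}
\item The function $\lambda_j^0(k)/k$ is a convergent power series in $k^{-1/2}$, and $P_0(\lambda_j^0(k),k)=0$.
\item The functions $p_{j,1}$, $p_{j,2}$, $v_j(\cdot,1)$, $\lambda_+-\lambda_-$ and $e^{2k}(\lambda_j-\lambda_j^0)$ are elliptic symbols.
\end{enumerate}
\end{Proposition}

\subsection{Decomposition of the solutions}
\begin{Proposition}\label{Psplit}
There exists an integer $k_0>R$ such that, for $|k|\geq k_0$, we have $\HH_k=\Span\{W_k^+,W_k^-\}\oplus\HH_k^{\pa}$, where $\HH_k^{\pa}$ is a closed invariant subspace on which
\begin{gather}
\|(\lambda-A_k)^{-1}\|_{\mathcal{L}(\HH_k^{\pa})}\lesssim|k|^C\qquad(|\lambda|\leq k^2/2),\label{resol}\\
\|e^{tA_k}\|_{\mathcal{L}(\HH_k^{\pa})}\lesssim(1+|k|)^C\,t^{-1}e^{-\delta k^2t}\qquad(0<t\leq1).\label{decay}
\end{gather}
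\end{Proposition}
\begin{proof}
Let $|\lambda|\leq k^2/2$ and $\fb:=\fa+\lambda\fm^0$. By \eqref{coerc}, $\fb$ is continuous and coercive on $V$ for the norm $\fa(v,v)^{1/2}$, with absolute constants. Let $\Phi(x_2):=\phi_*(|k|(1-x_2))$, where $\phi_*\in C_c^\infty([0,1))$ is fixed and equal to $1$ near $0$. Then $\fa(\Phi,\Phi)\lesssim|k|$. By the Lax--Milgram theorem, there is a unique $\Phi_\lambda\in\Phi+H_0^2(0,1)$ with $\fb(\Phi_\lambda,\cdot)=0$ on $H_0^2(0,1)$. The function $z(\lambda):=\fb(\Phi_\lambda,\Phi)$ is holomorphic and $|z(\lambda)|\lesssim|k|$.

Given $(f,g)\in\HH_k$, let $v_0\in H_0^2(0,1)$ solve $\fb(v_0,\cdot)=\fm(f,\cdot)$ on $H_0^2(0,1)$. Testing \eqref{form} with $H_0^2(0,1)$ and with $\Phi$, we see that the equation $(\lambda-A_k)(v,\xi)=(f,g)$ is equivalent to
$$
v=v_0+(\lambda\xi-g)\Phi_\lambda,\qquad
\Theta(\lambda)\,\xi=(\lambda+z(\lambda))g+\fm(f,\Phi)-\fb(v_0,\Phi),
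$$
where $\Theta(\lambda):=\lambda^2+\lambda z(\lambda)+\alpha k^2$. Thus $(\lambda-A_k)^{-1}=R_0(\lambda)+R_1(\lambda)/\Theta(\lambda)$, where $R_0$ and $R_1$ are holomorphic, have norms $O(|k|^C)$, and $R_1$ has rank at most one.

For $|k|$ large, $|\Theta(\lambda)-\lambda^2|\leq|\lambda|^2/2$ on the circle $|\lambda|=k^2/2$. By Rouch\'e's theorem, $\Theta$ has exactly two zeros in the disc. They must be the two distinct eigenvalues $\lambda_\pm(|k|)$, which are therefore algebraically simple. Let $\HH_k^{\pa}$ be the complementary spectral subspace. On $\HH_k^{\pa}$ the resolvent is holomorphic in the disc and $O(|k|^C)$ on its boundary, so \eqref{resol} follows from the maximum principle. To obtain \eqref{decay}, we write $e^{tA_k}$ on $\HH_k^{\pa}$ as a Dunford integral over the boundary of $\{|\lambda|\geq k^2/2,\ |\arg\lambda|\geq\theta_0\}$. On this contour the resolvent is $O(|k|^C)$ and $\Re\lambda\leq-|\lambda|\,|\cos\theta_0|$.
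\end{proof}

For $|k|<k_0$ we set $\HH_k^{\pa}:=\HH_k$, so that \eqref{decay} holds for all $k$. We denote by $\HH^{\pa}$ the Hilbert sum of the spaces $\HH_k^{\pa}$.

We now fix the setting for the proof of \eqref{obs}. Let $T>T_\OO$. We choose $\tau\in(0,1)$ and $T_1$, $T_2$ such that
\begin{equation}\label{times}
T_\OO+\tau<T_1<T_2<T.
\end{equation}
By density, it is enough to consider solutions with finitely many nonzero Fourier modes in $x_1$. Such a solution can be written as
\begin{equation}\label{split}
X=X^{\slo}+X^{\pa},\qquad X^{\slo}(t)=\sum_{|k|\geq k_0}\sum_{j=\pm}a_k^j\,e^{\lambda_j(|k|)t}\,W_k^j,\qquad X^{\pa}(t)\in\HH^{\pa}.
\end{equation}
We use the same superscripts for the components of $X^{\slo}$ and $X^{\pa}$. We set
$$
\Obs:=\|u_1\|_{L^2((0,T)\times\omega)}+\|\zeta\|_{L^2((0,T)\times J)},\qquad
|a|_\sigma^2:=\sum_{k,j}|k|^{-2\sigma}e^{-2\rho_jT_1|k|}\,|a_k^j|^2\quad(\sigma\geq0).
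$$
The symbol $\RR$ stands for any quantity that is bounded by $C_\sigma|a|_\sigma$ for \emph{every} $\sigma\geq0$, and we call such a quantity \emph{negligible}. By the Cauchy--Schwarz inequality,
\begin{equation}\label{negl}
\sum_{k,j}|k|^Ce^{-(\rho_jT_1+\delta)|k|}\,|a_k^j|=\RR\qquad\text{for all }C,\delta>0.
\end{equation}
Finally, we fix an integer $N$ such that $2N>T_1\max(\rho_+,\rho_-)$.

\section{An observability estimate on the parabolic part}\label{Spar}
In this section we prove the following estimate.
\begin{Theorem}\label{Tpar}
There exists a bounded operator $\Pi$ of finite rank on $\HH^{\pa}$ such that
$$
\|X^{\pa}(\tau)\|\lesssim\Obs+\|\Pi X^{\pa}(\tau)\|+\RR.
$$
\end{Theorem}
We first treat solutions with no slow part. We then remove the slow part from the observation by a differential operator.

\subsection{Solutions with no slow part}
\begin{Proposition}\label{Ppar}
Let $0<t_1<t_2\leq1$ and $m\in\mathbb{N}$. Every solution $Y=[u,\eta,\zeta]$ of \eqref{adj} with values in $\HH^{\pa}$ satisfies
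$$
\|Y(t_2)\|\lesssim\|u_1\|_{H^{-m}((t_1,t_2)\times\omega)}.
$$
\end{Proposition}
\begin{proof}
\emph{Step 1: analyticity.} Let $\mathcal{U}:=\{(x_1,x_2)\in(\mathbb{C}/2\pi\mathbb{Z})\times\mathbb{C}\ ;\ |\Im x_1|<1,\ |x_2|<2\}$. We show that for $t\in(0,1]$ and $l\in\mathbb{N}$, the function $\partial_t^lu_1(t)$ extends holomorphically to $\mathcal{U}$, with
\begin{equation}\label{holo}
\|\partial_t^lu_1(t)\|_{L^\infty(\mathcal{U})}\leq C_l\,e^{C/t}\|Y(0)\|.
\end{equation}
By Proposition~\ref{Pan} it is enough to take $l=0$. Let $Y_k=(v,\xi)$ be a Fourier mode of $Y$ with $k\neq0$, and let $\varpi:=v''-k^2v$. By \eqref{mode}, $\varpi''=(\partial_t+k^2)\varpi$. Moreover,
$\|\varpi\|_{L^2}^2=k^2\fa(v,v)\leq k^2\|A_kY_k\|\,\|Y_k\|$.
We apply this to the solution $(A_k+k^2)^nY_k$ and use $\|(A_k+k^2)e^{sA_k}\|\leq k^2+C/s$. This gives
$$
\|\partial_{x_2}^{2n}\varpi(t)\|_{L^2(0,1)}\lesssim|k|\,t^{-1/2}\,(k^2+Cn/t)^n\,\|Y_k(t/2)\|\qquad(n\geq0).
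$$
The derivatives of order $2n$ and $2n+1$ are bounded in $L^\infty(0,1)$ by those of order $2n$ and $2n+2$ in $L^2(0,1)$. Since $(2n)!\geq n!\,n^n$, the Taylor series shows that $\varpi(t)$ is entire and bounded by $Ce^{C(|k|+1/t)}\|Y_k(t/2)\|$ for $|x_2|\leq2$. The same holds for
$v'(x_2)=\int_0^{x_2}\cosh(k(x_2-r))\,\varpi(r)\,dr$.
For $k=0$ the argument applies with $\varpi=u_1$. We then sum over $k$ by using \eqref{decay} and $C|k|-\delta k^2t/4\leq C'/t$. This gives \eqref{holo}.

\emph{Step 2: an interpolation inequality.} Let $\omega_0$ be a disc with $\overline{\omega_0}\subset\omega$. We use the propagation of smallness for analytic functions \cite{Vessella,AE}: there exists $\theta\in(0,1)$ such that every bounded holomorphic function $F$ on $\mathcal{U}$ satisfies
$\|F\|_{L^\infty(\Omega)}\lesssim\|F\|_{L^2(\omega_0)}^{\theta}\|F\|_{L^\infty(\mathcal{U})}^{1-\theta}$.
By interpolation with the Cauchy estimates, the same holds with $H^5(\Omega)$ on the left-hand side and a smaller $\theta$. Hence, by \eqref{state} and \eqref{holo}, for $t_1\leq t<t'\leq t_2$,
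\begin{equation}\label{interp1}
\|Y(t')\|\lesssim e^{C/(t'-t)}\,\|u_1(t')\|_{L^2(\omega_0)}^{\theta}\,\|Y(t)\|^{1-\theta}.
\end{equation}
Let $\mathsf{O}:=\|u_1\|_{H^{-m}((t_1,t_2)\times\omega)}$ and $t_1\leq t<t+h\leq t_2$. Let $\chi\geq0$ be a cut-off function supported in $(t+h/4,t+h)\times\omega$, equal to $1$ on $[t+h/2,t+3h/4]\times\omega_0$, and whose derivatives of order at most $m$ are $O(h^{-m})$. By \eqref{holo},
$$
\iint\chi|u_1|^2\leq\mathsf{O}\,\|\chi u_1\|_{H^m}\lesssim e^{C/h}\,\mathsf{O}\,\|Y(t)\|.
$$
So there exists $t'\in[t+h/2,t+3h/4]$ with $\|u_1(t')\|_{L^2(\omega_0)}^2\lesssim e^{C/h}\,\mathsf{O}\,\|Y(t)\|$. Since $\|Y\|$ is nonincreasing, \eqref{interp1} yields
\begin{equation}\label{interp2}
\|Y(t+h)\|\lesssim e^{C/h}\,\mathsf{O}^{\theta/2}\,\|Y(t)\|^{1-\theta/2}.
\end{equation}

\emph{Step 3: iteration.} By \eqref{interp2} we may assume that $\mathsf{O}>0$ and $Y(t_2)\neq0$. Fix $r\in(1-\theta/2,1)$ and set $y_n:=\log\big(\|Y(t_1+r^n(t_2-t_1))\|/\mathsf{O}\big)$. This sequence is bounded above, and \eqref{interp2} gives $y_n\leq Cr^{-n}+(1-\theta/2)\,y_{n+1}$. Therefore $y_0\leq C\sum_{n\geq0}\big((1-\theta/2)/r\big)^n<\infty$.
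\end{proof}

\subsection{Proof of Theorem \ref{Tpar}}
Let $P(\lambda,k):=\big(P_0(\lambda,k)P_0(\lambda,-k)\big)^N$, which is a polynomial of degree $12N$, even in $k$. By the last two items of Proposition~\ref{Pslow},
$$
|P(\lambda_j(|k|),k)|\lesssim|k|^Ce^{-2N|k|}.
$$
By \eqref{negl} and the choice of $N$, the norm of $P(\partial_t,D)u_1^{\slo}$ in $L^2((0,T)\times\Omega)$ is thus negligible. Since $P(\partial_t,D)$ is a differential operator,
$$
\|P(\partial_t,D)u_1^{\pa}\|_{H^{-12N}((\tau/4,\tau/2)\times\omega)}\lesssim\Obs+\RR.
$$
Now $Y:=P(\partial_t,D)X^{\pa}$ solves \eqref{adj} for $t>0$ and takes its values in $\HH^{\pa}$. By Proposition~\ref{Ppar},
\begin{equation}\label{Yest}
\|Y(\tau/2)\|\lesssim\Obs+\RR.
\end{equation}

It remains to recover $X_k^{\pa}$ from $Y_k=P(A_k,k)X_k^{\pa}$. We have
$$
k^{-6}P_0(kz,k)=\big((1+1/k)z^2+z+\alpha\big)^2-z^2(1+z/k).
$$
For $|k|\geq2$, the roots of $P(\cdot,k)$ are therefore $O(|k|)$, and its leading coefficient $(k^2-1)^{2N}$ is at least $1$. For $|k|$ large these roots lie in the disc $|\lambda|\leq k^2/2$, so that \eqref{resol} and \eqref{decay} give
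$$
\|X_k^{\pa}(\tau)\|\lesssim|k|^C\|Y_k(\tau)\|\lesssim\|Y_k(\tau/2)\|.
$$
Consider one of the finitely many other values of $k$. The polynomial $P(\cdot,k)$ is not zero, since $P_0(0,k)=\alpha^2k^6$ and $P_0(\lambda,0)=\lambda^4$. Let $\Pi_k$ be the spectral projection in $\HH_k^{\pa}$ associated with the eigenvalues of $A_k$ that are roots of $P(\cdot,k)$. It has finite rank, and $P(A_k,k)$ has a bounded inverse on $\ker\Pi_k$. Hence $\|X_k^{\pa}(\tau)\|\lesssim\|Y_k(\tau/2)\|+\|\Pi_kX_k^{\pa}(\tau)\|$. We sum over $k$ and use \eqref{Yest}. \qed

\section{An observability estimate on the slow part}\label{Sslow}
We now use the geometric condition. Let
$$
\Obs^{\slo}:=\|u_1^{\slo}\|_{L^2((\tau,T)\times\omega)}+\|\zeta^{\slo}\|_{L^2((\tau,T)\times J)}.
$$
\begin{Theorem}\label{Tslow}
There exists $\sigma\geq0$ such that $|a|_\sigma\lesssim\Obs^{\slo}+\RR$.
\end{Theorem}

\subsection{Multipliers in time and in space}
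Let $\mathcal{V}$ be the algebra of the series $m(\lambda)=\sum_{n\geq n_0}m_n(-\lambda)^{-n/2}$, with $n_0\in\mathbb{Z}$, that converge for $|\lambda|$ large. We regard them as functions on a half-plane $\Re\lambda<-C$. The first lemma shows that they can be applied to the observation through Volterra operators in time. For $\vartheta\in C_c^1((\tau,T))$, we write $\widehat\vartheta(\lambda):=\int\vartheta(t)e^{\lambda t}\,dt$.

\begin{Lemma}\label{Lvolt}
Let $m\in\mathcal{V}$ with $n_0\geq6$ and let $t_0\in(\tau,T_2)$. There exists $\vartheta\in C_c^1((\tau,T))$ such that
$$
\big|\widehat\vartheta(\lambda)-m(\lambda)e^{\lambda t_0}\big|\lesssim e^{T_2\Re\lambda}\qquad\text{for $-\Re\lambda$ large enough.}
$$
\end{Lemma}
\begin{proof}
Let $K(t):=\sum_nm_nt^{n/2-1}/\Gamma(n/2)$ for $t>0$ and $K(t):=0$ for $t\leq0$. Since $|m_n|\leq C^n$, we have $K\in C^1(\mathbb{R})$ and the series of the absolute values is bounded by $Ce^{Ct}$. Hence $\int K(t)e^{\lambda t}\,dt=m(\lambda)$ for $-\Re\lambda$ large. We take $\vartheta(t):=\chi(t)K(t-t_0)$, where $\chi$ is smooth, equal to $1$ for $t\leq T_2$, and equal to $0$ for $t\geq(T_2+T)/2$. The error is at most $C\int_{T_2}^\infty e^{(C+\Re\lambda)t}\,dt$.
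\end{proof}

The second lemma provides operators that vanish on one branch of the slow spectrum, up to a term that is exactly of exponential order $e^{-2k}$.
\begin{Lemma}\label{Lkappa}
There exist $\kappa_+,\kappa_-\in\mathcal{V}$ such that, for $i,j\in\{+,-\}$, the following functions of $k$ are elliptic symbols:
$$
e^{2k}\big(k-\kappa_j(\lambda_j(k))\big),\qquad k-\kappa_j(\lambda_i(k))\quad(\text{if }i\neq j),\qquad k+\kappa_j(\lambda_i(k)).
$$
\end{Lemma}
\begin{proof}
By Proposition~\ref{Pslow}, $(-\lambda_j^0(k))^{-1/2}=c_j^{-1/2}k^{-1/2}(1+\dots)$ is a convergent power series in $k^{-1/2}$. Inverting it, we find $\kappa_j\in\mathcal{V}$ with
$$
\kappa_j(\lambda_j^0(k))=k\quad(k\in\mathcal{P}_R,\ R\text{ large}),\qquad \kappa_j(\lambda)=-\lambda/c_j+O(|\lambda|^{1/2}),\qquad \frac{d\kappa_j}{d\lambda}(\lambda)=-1/c_j+O(|\lambda|^{-1/2}).
$$
The real parts of $\lambda_j^0(k)$ and $\lambda_i(k)$ tend to $-\infty$ as $k\to\infty$ in $\mathcal{P}_R$. Integrating along the segment between these points, we obtain
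$$
k-\kappa_j(\lambda_i(k))=\big(\lambda_i(k)-\lambda_j^0(k)\big)\big(1/c_j+o(1)\big).
$$
The first two assertions now follow from the last item of Proposition~\ref{Pslow}. For the third one, we have $k+\kappa_j(\lambda_i(k))=k(1+c_i/c_j+o(1))$ and $\Re(c_i+c_j)>0$.
\end{proof}

The last lemma is the usual local regularity for elliptic Fourier multipliers.
\begin{Lemma}\label{Lloc}
Let $b$ be an elliptic symbol, $k_1$ a large enough integer, $I\subset\I$ an open interval, $\chi\in C_c^\infty(I)$ and $m\in\mathbb{N}$. There exists $\sigma\geq0$ such that, for all $\sigma'\geq0$ and all trigonometric polynomials $\varphi$ with frequencies $k\geq k_1$,
$$
\|\chi\varphi\|_{H^{-\sigma}(\I)}\leq C\|b(D)\varphi\|_{H^{-m}(I)}+C_{\sigma'}\|\varphi\|_{H^{-\sigma'}(\I)}.
$$
\end{Lemma}
\begin{proof}
Let $\widetilde b$ be a smooth function on $\mathbb{R}$, equal to $1/b$ on $[k_1,\infty)$ and to $0$ on $(-\infty,k_1-1]$. The Cauchy estimates on discs of radius $\sqrt k/2$ give $|\widetilde b^{(n)}(k)|\leq C_nk^{C-n/2}$. If $K$ is the convolution kernel of $\widetilde b(D)$, the Fourier coefficients of $(1-e^{ix_1})^nK$ are therefore $O(|k|^{C-n/2})$. So $K$ is smooth away from $0$. Let $\chi_1\in C_c^\infty(I)$ be equal to $1$ near the support of $\chi$. Then
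$$
\chi\varphi=\chi\,\widetilde b(D)\,\chi_1\,b(D)\varphi+\chi\,\widetilde b(D)\,(1-\chi_1)\,b(D)\varphi.
$$
The operator $\widetilde b(D)$ loses a finite number of derivatives, and $\chi\,\widetilde b(D)(1-\chi_1)$ has a smooth kernel.
\end{proof}

\subsection{Proof of Theorem \ref{Tslow}}
The symmetry $x_1\mapsto-x_1$ preserves the system and the family of rays, and it exchanges $W_k^j$ and $W_{-k}^j$. It is thus enough to estimate the coefficients $a_k^j$ with $k>0$. We fix $j$, we denote by $j'$ the other sign, we write $c_j=c=\rho+i\beta$, and we set
$$
\varphi(x_1):=\sum_{k\geq k_0}a_k^j\,e^{-ckT_1}e^{ikx_1}.
$$
We have to bound $\varphi$ in some space $H^{-\sigma}(\I)$. By compactness of $\I$, it suffices to find, for each $y\in\I$, a smooth function $\chi$ equal to $1$ near $y$ and a number $\sigma$ such that
\begin{equation}\label{goal}
\|\chi\varphi\|_{H^{-\sigma}(\I)}\lesssim\Obs^{\slo}+\RR.
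\end{equation}
By \eqref{times}, there exists $s_0\in[0,T_1-\tau)$ such that $x^*:=\gamma_{j,y}(s_0)\in\OO$. We write
$$
t_0:=T_1-s_0\in(\tau,T_2),\qquad \rho s_0=2n+r_0\quad\text{with }n\in\mathbb{N},\ r_0\in[0,2).
$$
Thus $n$ is the number of round trips made by the ray, and $x^*=(y-\beta s_0,|1-r_0|)$.

\medskip
\emph{Step 1: the observation near $x^*$.} We claim that there exist an open interval $I\ni x_1^*$, numbers $g_k^i=O(|k|^C)$ and an elliptic symbol $g$ such that $g_k^j=g(k)e^{-kr_0}$ for $k>0$ and
\begin{equation}\label{step1}
\Big\|\sum_{k,i}a_k^i\,g_k^i\,\widehat\vartheta(\lambda_i(|k|))\,e^{ikx_1}\Big\|_{L^2(I)}\leq C_\vartheta\,\Obs^{\slo}\qquad\text{for all }\vartheta\in C_c^1((\tau,T)).
\end{equation}
(Here and below, $i$ denotes a sign when it is used as an index.)

If $r_0=0$, then $x_1^*\in J$. We integrate $\zeta^{\slo}$ against $\vartheta$ and obtain the claim with $g_k^i=v_i(|k|,1)$.

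If $r_0\neq0$, then $x^*\in\omega$. The function
$$
G:=\int\vartheta\,\partial_{x_1}p^{\slo}\,dt=\int\Big(\frac{d\vartheta}{dt}\,u_1^{\slo}+\vartheta\,\Delta u_1^{\slo}\Big)dt
$$
is harmonic, and $\|G\|_{H^{-2}(\omega)}\leq C_\vartheta\Obs^{\slo}$. By the interior estimates for harmonic functions, $\nabla G$ satisfies the same bound in $L^\infty$ near $x^*$. We use the form \eqref{pres} of the pressure. If $r_0<1$, then $r_0=1-x_2^*$, and the restriction of $(D+\partial_{x_2})G$ to $x_2=x_2^*$ gives the claim with $g=2ik^2p_{j,1}$. If $r_0>1$, then $r_0=1+x_2^*$, and the restriction of $(D-\partial_{x_2})G$ gives the claim with $g=2ik^2p_{j,2}$.

\medskip
\emph{Step 2: selection of the branch and of the number of round trips.} We set
\begin{equation}\label{mult}
Q(\lambda,k):=(-\lambda)^{-L}\,\big(k-\kappa_j(\lambda)\big)^n\,\Big[\big(k-\kappa_{j'}(\lambda)\big)\big(k+\kappa_+(\lambda)\big)\big(k+\kappa_-(\lambda)\big)\Big]^N=\sum_{l=0}^{n+3N}Q_l(\lambda)\,k^l,
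\end{equation}
with $L:=n+3N+3$. Then each $Q_l$ belongs to $\mathcal{V}$ and is $O(|\lambda|^{-3})$. Let $\vartheta_l$ be the function associated with $Q_l$ and $t_0$ by Lemma~\ref{Lvolt}. We apply $D^l$ to the sum in \eqref{step1} with $\vartheta=\vartheta_l$, and we add the results.

Let $k_1$ be large. The finitely many terms with $|k|<k_1$ are negligible. In the other terms, replacing $\widehat\vartheta_l(\lambda)$ by $Q_l(\lambda)e^{\lambda t_0}$ produces errors of size $|k|^Ce^{-\rho_iT_2|k|}|a_k^i|$. Their sum is negligible by \eqref{negl}, since $T_2>T_1$. Therefore, with $m:=n+3N$,
\begin{equation}\label{step2}
\Big\|\sum_{|k|\geq k_1}\sum_ia_k^i\,g_k^i\,Q(\lambda_i(|k|),k)\,e^{\lambda_i(|k|)t_0}\,e^{ikx_1}\Big\|_{H^{-m}(I)}\lesssim\Obs^{\slo}+\RR.
\end{equation}
If $k<0$, or if $k>0$ and $i=j'$, one of the three factors in the bracket in \eqref{mult} is $O(|k|^Ce^{-2|k|})$ by Lemma~\ref{Lkappa}. Then $Q(\lambda_i(|k|),k)=O(|k|^Ce^{-2N|k|})$, and the sum of these terms is negligible by the choice of $N$.

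There remain the terms with $k>0$ and $i=j$. By Lemma~\ref{Lkappa}, $e^{2nk}Q(\lambda_j(k),k)$ is an elliptic symbol. So is $e^{(\lambda_j(k)+ck)t_0}$, by the first item of Proposition~\ref{Pslow}. Hence there is an elliptic symbol $b$ such that
$$
g_k^j\,Q(\lambda_j(k),k)\,e^{\lambda_j(k)t_0}=b(k)\,e^{-k(2n+r_0)-ckt_0}=b(k)\,e^{-ckT_1}e^{ik\beta s_0}.
$$
In the last equality we used $2n+r_0=\rho s_0$ and $t_0=T_1-s_0$.

\medskip
\emph{Step 3: conclusion.} Let $\varphi_1$ be the part of $\varphi$ with frequencies $k\geq k_1$. After a translation by $\beta s_0$, \eqref{step2} becomes
$$
\|b(D)\varphi_1\|_{H^{-m}(I+\beta s_0)}\lesssim\Obs^{\slo}+\RR.
$$
The interval $I+\beta s_0$ contains $y$. Moreover, $\varphi-\varphi_1$ is negligible and $\|\varphi_1\|_{H^{-\sigma'}(\I)}\lesssim|a|_{\sigma'}$ for all $\sigma'$. Lemma~\ref{Lloc} gives \eqref{goal}. \qed

\section{Proof of the main results}\label{Sproof}
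\subsection{Proof of the observability inequality}
Since the semigroup is contractive, $\Obs^{\slo}\lesssim\Obs+\|X^{\pa}(\tau)\|$. Theorems~\ref{Tpar} and~\ref{Tslow} thus give $\sigma\geq0$ such that
\begin{equation}\label{weak}
|a|_\sigma+\|X^{\pa}(\tau)\|\lesssim\Obs+|a|_{\sigma+1}+\|\Pi X^{\pa}(\tau)\|.
\end{equation}
Let $\mathcal{X}$ be the Hilbert space of the pairs $(a,Y)$ with $|a|_\sigma<\infty$ and $Y\in\HH^{\pa}$. For $t>T_1$, we define
$$
\mathcal{S}(t)(a,Y):=\sum_{k,j}a_k^j\,e^{\lambda_j(|k|)t}\,W_k^j+e^{(t-\tau)A}Y.
$$
By Proposition~\ref{Pslow}, $\mathcal{S}(t)$ is bounded from $\mathcal{X}$ to $\HH$, locally uniformly in $t>T_1$. The function $\mathcal{S}(\cdot)(a,Y)$ solves \eqref{adj} for $t>T_1$, and for the solution \eqref{split} we have $X(t)=\mathcal{S}(t)(a,X^{\pa}(\tau))$. Therefore \eqref{obs} will follow from
\begin{equation}\label{strong}
|a|_\sigma+\|X^{\pa}(\tau)\|\lesssim\Obs.
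\end{equation}

Assume that \eqref{strong} is false. There is then a sequence of solutions of the form \eqref{split} for which the left-hand side equals $1$ and $\Obs\to0$. Along a subsequence, the pairs $(a,X^{\pa}(\tau))$ converge weakly in $\mathcal{X}$ to a pair $(a^*,Y^*)$. The last two terms of \eqref{weak} are compact on $\mathcal{X}$, so $(a^*,Y^*)\neq0$. The solution $\mathcal{S}(\cdot)(a^*,Y^*)$ satisfies $u_1=0$ in $(T_1,T)\times\omega$, and it vanishes in $(T_1,T)$ by Lemma~\ref{Luc}. Projecting onto each $\HH_k$ and using Proposition~\ref{Psplit}, we get $a^*=0$ and $e^{(t-\tau)A}Y^*=0$ for $t\in(T_1,T)$. The semigroup is analytic, so $Y^*=0$. This contradiction proves \eqref{strong} and the first part of Theorem~\ref{Tmain}. \qed

\subsection{Proof of the lack of null-controllability}
We use the following form of Lindel\"of's summation method.
\begin{Lemma}\label{Llind}
Let $\Re c>0$, $R>1$, $C_0>0$ and $\delta\in(0,\pi)$, and let $k_1$ be an integer with $(k_1-\frac12)\Re c>R|c|$. There exist $C,\varepsilon_0>0$ with the following property. If $b$ is holomorphic in $\{|k|>R,\ |\arg k|<\pi\}$ and $|b(k)|\leq C_0e^{C_0|k|^{1/2}}$, then
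$$
\Big|\sum_{k\geq k_1}b(k)\,e^{k(cr+i\psi)}\,e^{-\varepsilon ck\log k}\Big|\leq C
\qquad\text{for }r\in[-C_0,C_0],\ \ \psi\in[\delta,2\pi-\delta],\ \ \varepsilon\in(0,\varepsilon_0).
$$
\end{Lemma}
\begin{proof}
The half-plane $\mathbb{H}:=\{\Re(ck)\geq(k_1-\frac12)\Re c\}$ is contained in the domain of $b$, and its integer points are the integers $k\geq k_1$. In $\mathbb{H}$ we have
$$
|k|\lesssim\Re(ck)+|\Im k|,\qquad \Re(ck\log k)\geq\Re(ck)\log|k|-\pi|c|\,|k|.
$$
The line $\partial\mathbb{H}$ and the circles $|k|\in\mathbb{N}+\frac12$ stay at a positive distance from $\mathbb{Z}$, so $|e^{ik\psi}/(e^{2i\pi k}-1)|\lesssim e^{-\delta|\Im k|}$ on them. If $\varepsilon_0$ is small enough, we deduce that on these curves, inside $\mathbb{H}$,
$$
\left|\frac{b(k)\,e^{k(cr+i\psi)-\varepsilon ck\log k}}{e^{2i\pi k}-1}\right|\lesssim\exp\Big((C-\varepsilon\log|k|)\Re(ck)-\frac\delta2|\Im k|\Big).
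$$
For fixed $\varepsilon$, the right-hand side is exponentially small on the large arcs. By the residue theorem, the sum is equal, up to the sign, to the integral of this quotient over $\partial\mathbb{H}$. On this line $\Re(ck)$ is constant and $|dk|\lesssim|d\Im k|$, so the integral is bounded independently of $\varepsilon$.
\end{proof}

Assume that $T<T_{\overline\OO}$. There exist $j$, $y$, $\delta\in(0,\pi)$ and times $T<T_3<T_4$ such that
\begin{equation}\label{avoid}
\dist\big(\gamma_{j,y}(s),\overline\OO\big)\geq\delta\qquad(0\leq s\leq T_4).
\end{equation}
We write $c_j=c=\rho+i\beta$, we fix a large integer $k_1$ as in Lemma~\ref{Llind}, and for $\varepsilon>0$ we set
$$
X^\varepsilon(t):=\sum_{k\geq k_1}e^{k(cT_3-iy)}\,e^{-\varepsilon ck\log k}\,e^{\lambda_j(k)t}\,W_k^j.
$$
The series converges in $\HH$ for $t\geq0$ and defines a solution $[u^\varepsilon,\eta^\varepsilon,\zeta^\varepsilon]$ of \eqref{adj}. By orthogonality and Proposition~\ref{Pslow},
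\begin{equation}\label{blow}
\|X^\varepsilon(T)\|^2\gtrsim\sum_{k\geq k_1}e^{2\rho k(T_3-T)}e^{-2\varepsilon\rho k\log k}\longrightarrow\infty\qquad\text{as }\varepsilon\to0.
\end{equation}
We now show that $u^\varepsilon$ is bounded on $[0,T]\times\overline\OO$ uniformly in $\varepsilon\in(0,\varepsilon_0)$. Since $\zeta^\varepsilon=u_2^\varepsilon$ on $\Gamma_1$, this and \eqref{blow} contradict the observability inequality, and they prove the second part of Theorem~\ref{Tmain}.

By Proposition~\ref{Pslow}, each component of the velocity of $e^{\lambda_j(k)t}W_k^j$ has the form
$$
e^{ikx_1-ckt}\Big(B_1(k,e^{-2k},t,x_2)\,e^{-k(1-x_2)}+B_2(k,e^{-2k},t,x_2)\,e^{-k(1+x_2)}\Big).
$$
Here $B_1$ and $B_2$ are holomorphic in $(k,E)\in\mathcal{D}_R$ and are $O(e^{C|k|^{1/2}})$, uniformly for $t\in[0,T]$ and $x_2\in[0,1]$. We expand them in powers of $E$ up to an order $N'$ with $2N'>\rho T_3$. By the Cauchy estimates, the coefficient of $E^n$ is holomorphic in $k$ and is $O(|k|^{4n}e^{C|k|^{1/2}})$. For $E=e^{-2k}$ and $k\geq k_1$, the remainder is $O(k^{4N'}e^{C\sqrt k-2N'k})$, so its contribution to $u^\varepsilon$ is bounded uniformly in $\varepsilon$.

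We are left with finitely many sums, indexed by $n<N'$ and by the choice of $B_1$ or $B_2$. For each of them, we define $s\geq0$ by $\rho s=2n+1-x_2$ or by $\rho s=2n+1+x_2$, respectively. The sum can then be written as
\begin{equation}\label{sums}
\sum_{k\geq k_1}b(k)\,e^{k(c(T_3-t-s)+i\psi)}\,e^{-\varepsilon ck\log k},\qquad \psi:=x_1-y+\beta s,
\end{equation}
where $b$ satisfies the assumptions of Lemma~\ref{Llind} uniformly in $t$ and $x_2$.

If $s\geq T_4$, the terms of \eqref{sums} are $O(e^{C\sqrt k-\rho k(T_4-T_3)})$ and the sum is bounded. If $s\leq T_4$, we note that the point $\gamma_{j,y}(s)$ has height $x_2$ and abscissa $x_1-\psi$. For $x\in\overline\OO$, \eqref{avoid} then shows that $\dist(\psi,2\pi\mathbb{Z})\geq\delta$. The sum is $2\pi$-periodic in $\psi$, and it is bounded by Lemma~\ref{Llind}. \qed

\subsection{Proof of Corollary \ref{Cmain}}
For $\alpha>1$, let $\beta:=\sqrt{\alpha-1}$. Assume first that $\beta/\pi\notin\mathbb{Q}$, and let $I\times\{x_2^*\}\subset\omega$, where $I$ is an open interval. At the times $1-x_2^*+2n$, the ray $\gamma_{\pm,y}$ is at the height $x_2^*$ and at the abscissa $y\mp\beta(1-x_2^*)\mp2\beta n$. The rotation by $2\beta$ is minimal on $\I$, so finitely many of the intervals $I\pm2\beta n$, $n\geq0$, cover $\I$. Hence $T_\omega<\infty$, and we apply Theorem~\ref{Tmain} with $J=\emptyset$.

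If $\alpha\leq1$, the rays are vertical, and $T_{\overline\OO}=\infty$ as soon as the projection of $\overline\OO$ onto $\I$ is not the whole of $\I$. Finally, assume that $\alpha>1$ and $\beta=\pi n_1/n_2$ with positive integers $n_1,n_2$. If $\gamma_{+,y}$ passes through $x$, then $y\in x_1\pm\beta(1-x_2)+(2\pi/n_2)\mathbb{Z}$. The points $y$ whose ray meets a given set of diameter at most $r$ are thus contained in $2n_2$ intervals of length $(1+\beta)r$. If $\omega$ and $J$ have small enough diameters, one of the rays never meets $\overline\OO$. \qed

\appendix
\section{Proof of Proposition \ref{Pslow}}\label{App}
\subsection{The dispersion relation}
Let $k>0$. We look for a solution of \eqref{mode} proportional to $e^{\lambda t}$, and we use the unknown $d$ defined by
$$
\mu=k+d,\qquad \lambda=\mu^2-k^2=d(2k+d).
$$
The function $v$ must be a combination of $e^{\pm kx_2}$ and $e^{\pm\mu x_2}$. The conditions $v(0)=v'(0)=v'(1)=0$ are satisfied by
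\begin{equation}\label{vform}
v=e^{-k}\Big(\mathsf{a}\,(\cosh kx_2-\cosh\mu x_2)+\mathsf{b}\,(\mu\sinh kx_2-k\sinh\mu x_2)\Big),
\end{equation}
where, with $E=e^{-2k}$,
\begin{align*}
\mathsf{a}&:=e^{-k}k\mu(\cosh\mu-\cosh k)=\tfrac12k\mu\big(e^d+Ee^{-d}-1-E\big),\\
\mathsf{b}&:=e^{-k}(k\sinh k-\mu\sinh\mu)=\tfrac12\big(k(1-E)-\mu(e^d-Ee^{-d})\big).
\end{align*}
A direct computation gives
\begin{align*}
v(1)&=e^{-2k}\big(2k\mu(\cosh k\cosh\mu-1)-(k^2+\mu^2)\sinh k\sinh\mu\big)=-\tfrac14e^d\,\mathsf{N},\\
v'''(1)&=e^{-2k}\lambda k\mu\,(\mu\sinh\mu\cosh k-k\sinh k\cosh\mu)=\tfrac14e^d\lambda k\mu\,\mathsf{M},
\end{align*}
with
\begin{align*}
\mathsf{N}&:=d^2(1+E^2e^{-2d})-E\big((k+\mu)^2(1+e^{-2d})-8k\mu e^{-d}\big),\\
\mathsf{M}&:=d(1-E^2e^{-2d})+E(k+\mu)(1-e^{-2d}).
\end{align*}
With $\xi=v(1)/\lambda$, the last equation of \eqref{mode} reads $(\lambda^2+\alpha k^2)v(1)=\lambda v'''(1)/k^2$, that is,
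\begin{equation}\label{disp}
(\lambda^2+\alpha k^2)\,\mathsf{N}+\lambda^2\,\frac\mu k\,\mathsf{M}=0.
\end{equation}
From now on, $k$ and $E$ are independent complex variables with $(k,E)\in\mathcal{D}_R$, and $h:=1/k$. For $d$ in a compact subset of $\mathbb{C}\setminus\{0\}$, we have
$$
\mathsf{N}=d^2+k^2E\big(-4(1-e^{-d})^2+O(h)\big),\qquad \mathsf{M}=d+k^2E\,O(h).
$$
After division by $k^2d^2$, \eqref{disp} becomes
\begin{equation}\label{disp2}
F_0(d,h)+k^2E\,F_1(d,k,E)=0,
\end{equation}
where $F_1$ is holomorphic and
\begin{equation}\label{F0F1}
F_0(d,h):=\alpha+d(2+hd)^2(1+d+hd),\qquad F_1=-4(4d^2+\alpha)\frac{(1-e^{-d})^2}{d^2}+O(h).
\end{equation}

\subsection{The two slow roots}
The roots of $F_0(d,0)=4d^2+4d+\alpha$ are $-c_\pm/2$. If $\alpha\neq1$, they are simple, and the implicit function theorem gives roots $d_\pm^0=-c_\pm/2+O(h)$ of $F_0(\cdot,h)$ that are holomorphic in $h$. If $\alpha=1$, we substitute $2d+1=h^{1/2}z$. Since $\partial_hF_0(-\frac12,0)=\frac32$, we get $F_0/h=z^2+\frac32+O(h^{1/2})$. This gives two roots
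$$
d_\pm^0=-\tfrac12\pm\tfrac i2(3h/2)^{1/2}+O(h),
$$
which are holomorphic in $h^{1/2}$. In both cases,
$|d_+^0-d_-^0|\gtrsim|h|^{1/2}$ and $|\partial_dF_0(d_j^0,h)|=|8d_j^0+4+O(h)|\gtrsim|h|^{1/2}$.
For $R$ large, it follows that
\begin{equation}\label{F0b}
|h|^{1/2}\,|d-d_j^0|\lesssim|F_0(d,h)|\lesssim|d-d_j^0|\qquad\text{if }|d-d_j^0|\leq|h|.
\end{equation}
In $\mathcal{D}_R$ we have $|k^2E|\leq|h|^2$. By \eqref{F0b} and Rouch\'e's theorem, \eqref{disp2} has exactly one root $d_j(k,E)$ in the disc $|d-d_j^0|<|h|$. This root is holomorphic in $\mathcal{D}_R$, and $d_j(k,0)=d_j^0$. We define
$$
\Lambda_j:=d_j(2k+d_j).
$$
Then $\Lambda_j=-c_jk+O(1)$ if $\alpha\neq1$, and $\Lambda_\pm=-k\pm i(3k/2)^{1/2}+O(1)$ if $\alpha=1$. Since $\Im k^{1/2}$ is bounded in $\mathcal{P}_R$, this proves the assertions on the eigenvalues in the first item. It also shows that $\lambda_+-\lambda_-$ is an elliptic symbol.

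The equation $F_0=0$ is equivalent to $k(\lambda^2+\alpha k^2)+\lambda\mu(\mu+k)=0$, that is, to
$(k+1)\lambda^2+k^2\lambda+\alpha k^3=-k\lambda\mu$.
Squaring it gives $P_0(\lambda_j^0(k),k)=0$, and the third item is proved.

We now come to the key point. At $d=-c_j/2$, we have $4d^2+\alpha=-4d\neq0$ and $|e^{-d}|=e^{\rho_j/2}>1$. By \eqref{F0F1}, $F_1(d_j,k,E)$ therefore has a \emph{nonzero} limit as $k\to\infty$. Then \eqref{disp2} and \eqref{F0b} yield
$$
|k|^2|E|\lesssim|d_j-d_j^0|\lesssim|k|^{5/2}|E|.
$$
Since $\Lambda_j-\lambda_j^0=(d_j-d_j^0)(2k+d_j+d_j^0)$, the function $e^{2k}(\lambda_j-\lambda_j^0)$ is an elliptic symbol.

\subsection{The eigenvectors}
We take $d=d_j(k,E)$ in $\mathsf{a}$, $\mathsf{b}$ and $\mu$, and we set
$$
b_{j,1}:=\tfrac12\big(\mathsf{a}+\mu\mathsf{b}-(\mathsf{a}+k\mathsf{b})e^{dx_2}\big),\qquad
b_{j,2}:=\tfrac12\big(\mathsf{a}-\mu\mathsf{b}-(\mathsf{a}-k\mathsf{b})e^{-dx_2}\big).
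$$
These functions and their derivatives in $x_2$ are holomorphic and $O(|k|^C)$ in $\mathcal{D}_R$. For $E=e^{-2k}$, the function $v_j$ of Proposition~\ref{Pslow} is exactly \eqref{vform}. System \eqref{mode} depends only on $k^2$, so $W_k^j$ is an eigenvector of $A_k$ for both signs of $k$. The value $v_j(k,1)=-e^d\mathsf{N}/4$ has a nonzero limit as $k\to\infty$ in $\mathcal{P}_R$. It is thus an elliptic symbol, and $1\lesssim\|W_k^j\|\lesssim|k|^C$.

By \eqref{mode}, the pressure is $k^{-2}(\partial_{x_2}^2-\mu^2)v'$. This is \eqref{pres} with
$$
p_{j,1}=-\frac{\lambda_j}{2k}(\mathsf{a}+\mu\mathsf{b}),\qquad p_{j,2}=\frac{\lambda_j}{2k}(\mathsf{a}-\mu\mathsf{b}).
$$
Finally,
$$
\mathsf{a}+\mu\mathsf{b}=\mu\big(-\tfrac12d\,e^d+O(kE)\big),\qquad
\mathsf{a}-\mu\mathsf{b}=\mu k\big(e^d-1+O(h)\big).
$$
As $k\to\infty$, $d$ tends to $-c_j/2$, where $d\neq0$ and $e^d\neq1$. Hence $p_{j,1}$ and $p_{j,2}$ are elliptic symbols. \qed

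\end{document}
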